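\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diverg}{div}

\title{Statistical solutions of the planar Euler equations from inviscid limits with fixed initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract:} We give a short proof of the theorem of Wagner and Wiedemann on statistical solutions of the incompressible Euler equations in the plane, for vorticity in $L^p$, $1\le p\le\infty$, and for non-negative vortex sheets. Existence and the inviscid limit are obtained together, by one argument for all classes. Any weak limit of the laws of Navier--Stokes solutions is carried by paths that are vanishing viscosity limits for their own initial datum. Hence the equations have to be studied for only one datum at a time, and neither compact families of solutions nor a selection theorem is needed.
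\end{abstract}

\section{Introduction and main results}

This article concerns the \emph{incompressible Euler equations}
\begin{equation}\label{eq:euler}
\partial_t u+\diverg(u\otimes u)+\nabla\mathsf p=0,\qquad \diverg u=0
\end{equation}
on $\R^2\times(0,T)$, with velocity $u$, pressure $\mathsf p$ and a fixed $T>0$. The theory of the Cauchy problem is organized by the initial vorticity $\omega(u_0)=\partial_1u_0^2-\partial_2u_0^1$. The classical existence theorems concern the following classes, and a uniqueness theorem is available only for the first. The last column gives the phase space $X$ in which solutions will be continuous in time; $L>0$ is arbitrary.
\begin{center}
\begin{tabular}{llll}
A) & $\omega(u_0)\in L^1\cap L^p$, $p=\infty$ & Yudovich \cite{Yud} & $X=\E$\\
B) & $\omega(u_0)\in L^1\cap L^p$, $1<p<\infty$ & DiPerna, Majda \cite{DM} & $X=H_{loc}$\\
C) & $\omega(u_0)\in\M$, $\omega(u_0)\ge0$ & Delort \cite{Del} & $X=H^{-L}_{loc}$\\
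D) & $\omega(u_0)\in L^1$ & Vecchi, Wu \cite{VW} & $X=H^{-L}_{loc}$
\end{tabular}
\end{center}
Here $\M$ denotes the finite signed measures and $H_{loc}$ the divergence-free fields in $L^2_{loc}$. The space $\E$ consists of the fields $u=m(u)\Sigma+u_{kin}$, where $\Sigma$ is a fixed smooth vortex, $m(u)\in\R$, and $u_{kin}$ is divergence-free with finite energy. We let $X_0\subset\E$ be the set of data in the chosen class.

Statistical solutions describe the evolution of a probability distribution of data. Foias \cite{Foi} used families of measures on phase space for this purpose, and Vishik and Fursikov \cite{VF} used measures on trajectories. Building on \cite{FRT}, Bronzi, Mondaini and Rosa \cite{BMR16} placed both notions in a general framework. Within it, Wagner and Wiedemann \cite{WW} proved the theorem below, of which we give a simpler proof.

We write $\X=C([0,T];X)$ and $\Pi_tu=u(t)$. The set $\U\subset\X$ consists of weak solutions of \eqref{eq:euler} satisfying the a priori estimates in Definition~\ref{def:U}, and $S^\nu$ maps a datum to the Navier--Stokes trajectory with viscosity $\nu$. The space $X_{vort}$ is any of $L^1$, $L^p$, $L^1\cap L^p$ in classes A) and B), it is $\M$ in C), and it is $L^1$ in D). Finally,
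\[
a=\exp(T\|\nabla\Sigma\|_\infty)>1,\qquad \gamma(u)=a^{|m(u)|}(1+\|u_{kin}\|_2).
\]

\begin{thm}\label{thm:main}
Fix one of the classes A)--D) and a Borel probability measure $\mu_0$ on $X_0$.
\begin{enumerate}[I)]
\item There is a $\U$-trajectory statistical solution $\rho$ with $\Pi_0\rho=\mu_0$. Any such $\rho$ satisfies, for every $t\in[0,T]$,
\begin{align}
\int_\X\|u_{kin}(t)\|_2\,d\rho(u)&\le\int_{X_0}a^{|m(u_0)|}\|u_{0,kin}\|_2\,d\mu_0(u_0),\label{eq:meanE}\\
\int_\X\|\omega(u(t))\|_{X_{vort}}\,d\rho(u)&\le\int_{X_0}\|\omega(u_0)\|_{X_{vort}}\,d\mu_0(u_0),\label{eq:meanV}
\end{align}
with equality in \eqref{eq:meanV} in classes A) and B). In class A), $\rho$ is unique.
\item If $\int\gamma^2\,d\mu_0<\infty$, the projections $\rho_t=\Pi_t\rho$ of any such $\rho$ form a phase space statistical solution with $\rho_0=\mu_0$. In particular,
\[
\int_X\Phi\,d\rho_t=\int_X\Phi\,d\rho_{t'}+\int_{t'}^t\int_X\langle u\otimes u,\nabla\Phi'(u)\rangle\,d\rho_s(u)\,ds
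\]
for all cylindrical $\Phi$ and $0\le t'\le t\le T$. The statements \eqref{eq:meanE} and \eqref{eq:meanV} hold with the left-hand sides $\int\|u_{kin}\|_2\,d\rho_t$ and $\int\|\omega(u)\|_{X_{vort}}\,d\rho_t$.
\item Every sequence $\nu_n\searrow0$ has a subsequence along which the Navier--Stokes statistical solutions $S^{\nu_n}\mu_0$ converge weakly on $\X$ to a solution $\rho$ as in I). Along it, $\Pi_tS^{\nu_n}\mu_0\to\rho_t$ weakly on $X$ for every $t$. In class A), the whole family converges as $\nu\to0$.
\end{enumerate}
\end{thm}

The proof rests on one observation. The measures $S^{\nu_n}\mu_0$ all have the same initial distribution, and this forces any limit $\rho$ to satisfy
\begin{equation}\label{eq:key}
\rho\text{-almost every }u\text{ is a cluster point of the sequence }\big(S^{\nu_n}u(0)\big)_{n\in\N}.
\end{equation}
So it suffices to understand the inviscid limit for a \emph{fixed} datum. The right-hand sides of the a priori estimates are then constants, and the estimates survive the limit by lower semicontinuity. We never have to show that $\U$ is closed or measurable.

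Earlier inviscid limits of statistical solutions are due to Chae \cite{Chae} on the torus, and to Constantin and Wu \cite{CW} and Kelliher \cite{Kel} for bounded vorticity in the plane. In \cite{WW}, the classes B)--D) are treated by building a family of compact sets of data for each class, proving inner regularity of $\mu_0$ for that family, and proving compactness of the corresponding sets of solutions. Existence then follows from the Krein--Milman argument of \cite{BMR16}, and III) requires a further argument on supports.

Two other routes are known. One may push $\mu_0$ forward along a measurable selection of solutions; see \cite[Section 3.2.3]{GWW} and \cite{FF}. This requires a selection theorem and the verification of its hypotheses, and it does not give III). Closest to the present article is \cite{BMR24}, where Bronzi, Mondaini and Rosa simplify the inviscid limit of \cite{WW} by general convergence theorems, which they apply to periodic forced flows with vorticity in $L^r$, $2\le r<\infty$. They allow the initial distribution to vary with $\nu$, which we do not. Their hypotheses still concern approximate solutions whose data range over compact sets, and it is this requirement that \eqref{eq:key} removes.

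The ingredients of our proof are classical; what we contribute is the reduction to a fixed datum and the resulting common treatment of the four classes. Property \eqref{eq:key} is a form of the support theorem for Young measures, see Balder \cite{Bal}, and the accompanying tightness argument is Ulam's. We prove both in Lemma~\ref{lem:transfer}. We also prove the deterministic statement that we need, Proposition~\ref{prop:fixed}. There, the treatment of the nonlinear term follows Delort \cite{Del}, Majda \cite{Maj} and Schochet \cite{Sch}, and the time regularity follows \cite{HLNS}. Renormalization of inviscid limits is due to Crippa and Spirito \cite{CS}; for the use of the linear transport theory in this limit see also \cite{DL,NSW}. Apart from textbook facts, we quote only Theorems~\ref{thm:NS}--\ref{thm:DL}.

The two subsections below contain the deterministic and the measure theoretic tools. Section~\ref{sec:traj} deals with trajectory statistical solutions and Section~\ref{sec:phase} with their projections.

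\subsection{Preliminaries on the Euler and Navier--Stokes equations}

All function spaces are over $\R^2$, and $\|\cdot\|_q$ is the $L^q$ norm. Let $H$ and $Y$ be the divergence-free fields in $L^2$ and in $C_c^\infty$, respectively. Convolution with a standard even, non-negative mollifier is denoted by $J_\eps$.

Let $K(x)=x^\perp/(2\pi|x|^2)$ and $\Sigma=K*g$, where $g\in C_c^\infty$ is a fixed radial function of integral one. The field $\Sigma$ is smooth and equals $K$ outside a ball, and $\Sigma\cdot\nabla\Sigma$ is a gradient. With the norm $\|u\|_\E=|m(u)|+\|u_{kin}\|_2$, the space $\E=\R\Sigma\oplus H$ is a separable reflexive Banach space. It embeds continuously into each phase space $X$, and both $X$ and $\X$ are Polish. For $v\in Y$ and $\nu\ge0$ put
\[
Q_v(u)=\int_{\R^2}(u\otimes u):\nabla v\,dx,\qquad F^\nu(u,v)=Q_v(u)+\nu\langle u,\Delta v\rangle .
\]
These functions are continuous on $\E$, and $|Q_v(u)|\le C_v\|u\|_\E^2$.

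\begin{defi}\label{def:weak}
A bounded Borel map $u:[0,T]\to\E$ is a \emph{weak solution} with viscosity $\nu\ge0$ if
\begin{equation}\label{eq:weak}
\langle u(t),v\rangle=\langle u(0),v\rangle+\int_0^tF^\nu(u(s),v)\,ds\qquad\text{for all }v\in Y,\ t\in[0,T].
\end{equation}
For $\nu>0$ we also require $u\in C([0,T];\E)$ and $\nabla u\in L^2(0,T;L^2)$.
\end{defi}

The number $m(u(t))$ is constant along a weak solution. To see this, take $v=\nabla^\perp(\chi(\cdot/R))$ with $\chi\in C_c^\infty$ equal to $1$ near $0$. As $R\to\infty$, we have $\langle u(t),v\rangle\to-m(u(t))$, while the integrand in \eqref{eq:weak} is $O(R^{-2}\log R)$.

\begin{thm}[see {\cite{Che}, \cite{Kel}, \cite[Chapter 3]{MB}}]\label{thm:NS}
For $\nu>0$ and $u_0\in\E$ there is exactly one weak solution $u=S^\nu u_0$ with datum $u_0$. If $u_{0,kin}\in H^k$ for all $k$, then $u_{kin}\in C^1([0,T];H^k)$ for all $k$.
\end{thm}

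\begin{thm}[Yudovich \cite{Yud}, Chemin \cite{Che}]\label{thm:Yud}
For $u_0$ in class A) there is exactly one weak solution $S^0u_0\in C([0,T];\E)$ of \eqref{eq:euler} with datum $u_0$ and vorticity in $L^\infty(0,T;L^1\cap L^\infty)$. Moreover, $S^\nu u_0\to S^0u_0$ in $C([0,T];\E)$ as $\nu\to0$.
\end{thm}

A function $\theta$ is a \emph{renormalized solution} for the velocity $b$ if $\partial_t\beta(\theta)+\diverg(b\beta(\theta))=0$ in distributions for all bounded $\beta\in C^1(\R)$ vanishing near $0$.

\begin{thm}[DiPerna, Lions {\cite[Section II]{DL}}]\label{thm:DL}
Let $b\in L^1(0,T;W^{1,1}_{loc})$ be divergence-free and belong to $L^1(0,T;L^1)+L^1(0,T;L^\infty)$. Let $\theta\in L^\infty(0,T;L^1\cap L^\infty)$ be a distributional solution of $\partial_t\theta+\diverg(b\theta)=0$ with datum $f\in C_c^\infty$. Then $\theta$ is renormalized, and it has a representative with $\theta\in C([0,T];L^q)$ and $\|\theta(t)\|_q=\|f\|_q$ for all $t$ and all $1\le q<\infty$.
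\end{thm}

We measure a distribution $\omega$ by the following suprema over $\varphi\in C_c^\infty$:
\[
\|\omega\|_\M=\sup_{|\varphi|\le1}\langle\omega,\varphi\rangle,\qquad
\|\omega\|_q=\sup_{\|\varphi\|_{q'}\le1}\langle\omega,\varphi\rangle,\qquad
N_k^\pm(\omega)=\sup_{0\le\varphi\le1}\langle\pm\omega-k,\varphi\rangle ,
\]
where $1<q\le\infty$ and $k\ge0$. Let $\mathcal N$ be the collection of these functionals. Each is lower semicontinuous under convergence of distributions, and none is increased by $J_\eps$. If $\omega\in\M$ has Lebesgue decomposition $f\,dx+\omega_s$, then
\[
N_k^\pm(\omega)=\int(\pm f-k)^+\,dx+\omega_s^\pm(\R^2).
\]
Hence $u\in\E$ belongs to $X_0$ if and only if $\omega=\omega(u)$ satisfies $\|\omega\|_\M<\infty$ and
\begin{equation}\label{eq:classes}
\text{A), B): }\|\omega\|_p<\infty,\qquad
\text{C): }N_0^-(\omega)=0,\qquad
\text{D): }\lim_{k\to\infty}(N_k^++N_k^-)(\omega)=0 .
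\end{equation}
In all four classes, $N_k^-(\omega)\to0$ as $k\to\infty$.

\begin{lem}\label{lem:borel}
A subset of $\E$ is Borel in $\E$ if and only if it is Borel in $X$. The set $X_0$ is Borel.
\end{lem}

\begin{proof}
Closed balls of $\E$ are weakly compact, hence closed in $X$, and every open subset of $\E$ is a countable union of closed balls. This gives one implication, and continuity of the embedding gives the other. The last claim follows from \eqref{eq:classes} and lower semicontinuity.
\end{proof}

If $u\in\E$ and $\omega(u)\in\M$, then $u=K*\omega(u)$. Indeed, the difference is harmonic and lies in $L^1+L^4$, so it vanishes by the mean value property. Since $K\in L^1+L^\infty$, the inequalities of Young and Calder\'on--Zygmund give
\begin{equation}\label{eq:CZ}
\|u\|_{W^{1,q}(B_r(x))}\le C(r,q)\,\|\omega(u)\|_{L^1\cap L^q},\qquad 1<q<\infty .
\end{equation}
The next lemma handles the nonlinear term in all classes.

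\begin{lem}\label{lem:Q}
Let $v\in Y$.
\begin{enumerate}[i)]
\item If $u\in\E$ and $\omega(u)\in\M$, then $|Q_v(u)|\le\|\nabla v\|_\infty\|\omega(u)\|_\M^2$.
\item Let $u^n,u\in\E$ with $u^n\to u$ in distributions. Suppose that $\|u^n\|_\E$ and $\|\omega(u^n)\|_\M$ are bounded and that $\sup_nN_k^-(\omega(u^n))\to0$ as $k\to\infty$. Then $Q_v(u^n)\to Q_v(u)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let first $\omega=\omega(u)\in L^1\cap L^\infty$ be smooth. Since $u\cdot\nabla u=\omega u^\perp+\frac12\nabla|u|^2$, we have $Q_v(u)=-\int\omega\,u^\perp\cdot v\,dx$. Inserting $u=K*\omega$ and symmetrizing gives
\[
Q_v(u)=\iint h(x,y)\,\omega(x)\omega(y)\,dx\,dy,\qquad h(x,y)=\frac{(x-y)\cdot(v(x)-v(y))}{4\pi|x-y|^2}.
\]
As $|h|\le\|\nabla v\|_\infty$, this proves i) for such $u$. The function $h_r=h\min\{1,|x-y|/r\}$ is continuous on $\R^4$, vanishes at infinity, and equals $h$ where $|x-y|\ge r$. Thus
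\begin{equation}\label{eq:hr}
\Big|Q_v(u)-\iint h_r\,d\omega\,d\omega\Big|\le\|\nabla v\|_\infty\|\omega\|_\M\sup_x|\omega|(B_r(x)).
\end{equation}
The double integral in \eqref{eq:hr} is continuous along bounded weak-$*$ convergent sequences in $\M$, because sums of tensor products are dense in $C_0(\R^4)$. Mollification does not increase the right-hand sides of i) and \eqref{eq:hr}, and $Q_v(J_\eps u)\to Q_v(u)$. Both inequalities therefore hold whenever $\omega(u)\in\M$.

Points in the plane have zero capacity, so for small $r$ there are $\varphi_r\in C_c^\infty(B_1)$ with $0\le\varphi_r\le1$, $\varphi_r=1$ on $B_r$, and $\|\varphi_r\|_{H^1}\to0$ as $r\to0$. Test $|\omega|=\omega+2\omega^-$ with a translate of $\varphi_r$ and integrate by parts in the first term. This yields
\[
\sup_x|\omega|(B_r(x))\le C\|u\|_\E\|\nabla\varphi_r\|_2+2k\|\varphi_r\|_1+2N_k^-(\omega)\qquad\text{for all }k\ge0 .
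\]
Under the assumptions of ii), choose first $k$ large and then $r$ small. The right-hand side of \eqref{eq:hr} becomes as small as we please, uniformly for all $u^n$ and, by lower semicontinuity, for $u$. For fixed $r$ the double integrals converge, and ii) follows.
\end{proof}

\subsection{Preliminaries on statistical solutions}

The image of a measure $\mu$ under a Borel map $S$ is written $S\mu$. Weak convergence of measures is tested against bounded continuous functions. The next two definitions are those of \cite{BMR16}, specialized as in \cite{WW}. Inner regularity, which is also required there, is automatic on a Polish space.

\begin{defi}
Let $\U\subset\X$. A Borel probability measure $\rho$ on $\X$ is a \emph{$\U$-trajectory statistical solution} if $\rho(\V)=1$ for some Borel set $\V\subset\U$.
\end{defi}

A functional $\Phi$ is \emph{cylindrical} if $\Phi(u)=\phi(\langle u,v_1\rangle,\dots,\langle u,v_k\rangle)$ with $\phi\in C^1_c(\R^k)$ and $v_j\in Y$. Its derivative is $\Phi'(u)=\sum_j\partial_j\phi(\langle u,v_1\rangle,\dots,\langle u,v_k\rangle)v_j\in Y$.

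\begin{defi}\label{def:phase}
A family $(\rho_t)_{0\le t\le T}$ of Borel probability measures on $X$ is a \emph{phase space statistical solution} with viscosity $\nu\ge0$ if
\begin{enumerate}[i)]
\item $t\mapsto\int\varphi\,d\rho_t$ is continuous for every $\varphi\in C_b(X)$;
\item for almost every $t$, $\rho_t(\E)=1$ and $F^\nu(\cdot,v)$ is $\rho_t$-integrable for all $v\in Y$;
\item $t\mapsto\int F^\nu(u,v)\,d\rho_t(u)$ belongs to $L^1(0,T)$ for all $v\in Y$;
\item for all cylindrical $\Phi$ and $0\le t'\le t\le T$,
\[
\int\Phi\,d\rho_t=\int\Phi\,d\rho_{t'}+\int_{t'}^t\int F^\nu(u,\Phi'(u))\,d\rho_s(u)\,ds .
\]
\end{enumerate}
\end{defi}

The following lemma carries us from single data to distributions of data. It uses Prokhorov's theorem, the portmanteau theorem and the outer regularity of finite Borel measures on metric spaces \cite[Chapter 1]{Bil}. No uniformity in $x$ is assumed.

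\begin{lem}\label{lem:transfer}
Let $X$ be Polish, let $X_0\subset X$ be Borel, and let $S_n:X_0\to\X=C([0,T];X)$ be Borel maps with $\Pi_0S_nx=x$. Suppose that $(S_nx)_{n\in\N}$ is relatively compact for each $x\in X_0$. Then
\[
\V=\{u\in\X:\ u(0)\in X_0\text{ and }u\text{ is a cluster point of }(S_nu(0))_{n\in\N}\}
\]
is Borel. For every Borel probability measure $\mu_0$ on $X_0$, the sequence $(S_n\mu_0)$ has a weakly convergent subsequence, and every such limit $\rho$ satisfies $\Pi_0\rho=\mu_0$ and $\rho(\V)=1$.
\end{lem}

\begin{proof}
Fix a complete metric and a dense sequence in $\X$. Let $D_{k,j}$ be the union of the closed balls of radius $1/k$ about the first $j$ points. By relative compactness, for each $k$ the Borel sets $\{x:S_nx\in D_{k,j}\text{ for all }n\}$ increase to $X_0$ as $j\to\infty$. Given $\eps>0$, choose $j=j_k$ so that this set has measure at least $1-2^{-k}\eps$. Then $D=\bigcap_kD_{k,j_k}$ is closed and totally bounded, hence compact, and $S_n\mu_0(D)\ge1-\eps$ for all $n$. Prokhorov's theorem gives a convergent subsequence. Any limit $\rho$ satisfies $\Pi_0\rho=\mu_0$, since $\Pi_0$ is continuous and $\Pi_0S_n\mu_0=\mu_0$.

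For $O$ in a countable base of open sets of $\X$ and $l\in\N$, consider the Borel set
\[
A_{O,l}=\{x\in X_0:\ S_nx\notin O\text{ for all }n\ge l\}.
\]
By the definition of a cluster point,
\[
\V=\Pi_0^{-1}(X_0)\setminus\bigcup_{O,l}\big(O\cap\Pi_0^{-1}(A_{O,l})\big).
\]
So $\V$ is Borel, and it remains to show that each set in the union is $\rho$-null. Choose an open set $G\supset A_{O,l}$ in $X$ with $\mu_0(G\setminus A_{O,l})<\eps$. For $n\ge l$,
\[
S_n\mu_0\big(O\cap\Pi_0^{-1}(G)\big)=\mu_0\{x\in G\cap X_0:\ S_nx\in O\}\le\mu_0(G\setminus A_{O,l})<\eps .
\]
The set $O\cap\Pi_0^{-1}(G)$ is open, so its $\rho$-measure is at most $\eps$ by the portmanteau theorem. It contains $O\cap\Pi_0^{-1}(A_{O,l})$, and $\eps$ was arbitrary.
\end{proof}

\section{Trajectory statistical solutions}\label{sec:traj}

We first treat positive viscosity. We then verify the hypothesis of Lemma~\ref{lem:transfer} for $S_n=S^{\nu_n}$ and show that $\V\subset\U$.

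\subsection{The Navier--Stokes class}

\begin{lem}\label{lem:NS}
For $\nu>0$, the map $S^\nu:\E\to C([0,T];\E)$ is continuous. With the constant $c=\|\Delta\Sigma\|_2/\|\nabla\Sigma\|_\infty$, the solution $u=S^\nu u_0$ satisfies
\begin{equation}\label{eq:NSenergy}
\|u_{kin}(t)\|_2\le a^{|m(u_0)|}(\|u_{0,kin}\|_2+c\nu),\qquad0\le t\le T .
\end{equation}
\end{lem}

\begin{proof}
Write $u=m\Sigma+w$. Up to a gradient,
\[
\partial_tw+u\cdot\nabla w+m\,w\cdot\nabla\Sigma=\nu\Delta w+\nu m\Delta\Sigma .
\]
By Ladyzhenskaya's inequality $\|w\|_4^2\le C\|w\|_2\|\nabla w\|_2$, we may test this equation with divergence-free fields in $L^2(0,T;H^1)$. Testing with $w$ gives
\[
\tfrac12\tfrac d{dt}\|w\|_2^2\le|m|\,\|\nabla\Sigma\|_\infty\|w\|_2(\|w\|_2+c\nu),
\]
and \eqref{eq:NSenergy} follows. Let $\tilde u=(m+\delta)\Sigma+w+z$ be another solution, with $|\delta|\le1$. Subtracting the equations and testing with $z$, we obtain
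\begin{align*}
\tfrac12\tfrac d{dt}\|z\|_2^2+\nu\|\nabla z\|_2^2
&=\int z\cdot\big[\nu\delta\Delta\Sigma-(z+\delta\Sigma)\cdot\nabla w-((m+\delta)z+\delta w)\cdot\nabla\Sigma\big]dx\\
&\le\nu\|\nabla z\|_2^2+C_\nu(1+|m|+\|w\|_{H^1}^2)(\|z\|_2^2+\delta^2).
\end{align*}
Gronwall's inequality gives continuity at $u_0$.
\end{proof}

The weak solutions with viscosity $\nu>0$ thus form the closed set $\{u:u=S^\nu\Pi_0u\}$ in $C([0,T];\E)$. It follows that $S^\nu\mu_0$ is the unique trajectory statistical solution of the Navier--Stokes equations with initial distribution $\mu_0$. We also regard it as a measure on $\X$.

\subsection{Vorticity in $L^p$, $1\le p\le\infty$, and non-negative vortex sheets}

\begin{defi}\label{def:U}
Let $\U$ be the set of weak solutions $u\in\X$ of \eqref{eq:euler} with the following properties for all $s,t\in[0,T]$. We write $u_0=u(0)$, $\omega=\omega(u)$ and $\omega_0=\omega(u_0)$.
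\begin{enumerate}[(U1)]
\item $u(t)\in X_0$ and $\|u_{kin}(t)\|_2\le a^{|m(u_0)|}\|u_{0,kin}\|_2$.
\item $\|\omega(t)\|_\M\le\|\omega_0\|_\M$. In class D), moreover, $\int_B|\omega(t)|\,dx\le\sup_{|E|=|B|}\int_E|\omega_0|\,dx$ for every ball $B$.
\item $\|u(t)-u(s)\|_{H^{-3}}\le C_0\|\omega_0\|_\M^2|t-s|$, with the absolute constant $C_0$ of \eqref{eq:lip}.
\item In classes A) and B), $\omega$ is a renormalized solution for the velocity $u$. For $1\le q\le p$ we have $\|\omega(t)\|_q=\|\omega_0\|_q$, and $\omega\in C([0,T];L^q)$ if $q$ is finite.
\end{enumerate}
\end{defi}

\begin{remark}
These properties contain all those asked of solutions in \cite{WW}. The $W^{1,p}_{loc}$ bound required there follows from \eqref{eq:CZ}, and weak-$*$ continuity of $\omega$ follows from (U2) and (U3). In \cite{WW}, the bound (U3) is printed with the first power of $\|\omega_0\|_\M$. The scaling $u\mapsto\lambda u(x,\lambda t)$ of a smooth non-stationary solution shows that the square is needed. Also, \cite{WW} assumes that $\omega_0$ has compact support in classes C) and D). This is a Borel condition on $u(0)$, so for such data it can be added to the carrier of $\rho$.
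\end{remark}

\begin{prop}\label{prop:fixed}
Let $u_0\in X_0$ and $\nu_n\searrow0$. Then $(S^{\nu_n}u_0)$ is relatively compact in $\X$, and all its cluster points belong to $\U$.
\end{prop}

\begin{proof}
Put $m=m(u_0)$, $\omega_0=\omega(u_0)$ and $M=\|\omega_0\|_\M$.

\emph{Step 1: Estimates.} All derivatives of $\Sigma$ of positive order are square integrable. Hence $J_\eps u_0-m\Sigma$ lies in every $H^k$ and tends to $u_{0,kin}$ in $H$. By Lemma~\ref{lem:NS} there are $\eps_n\to0$ such that $u^n=S^{\nu_n}J_{\eps_n}u_0$ is within distance $1/n$ of $S^{\nu_n}u_0$ in $C([0,T];\E)$. It suffices to prove the proposition for $(u^n)$. By \eqref{eq:NSenergy},
\begin{equation}\label{eq:en}
m(u^n(t))=m,\qquad\sup_t\|u^n_{kin}(t)\|_2\le a^{|m|}\|u_{0,kin}\|_2+o(1).
\end{equation}

By Theorem~\ref{thm:NS}, each $u^n$ has bounded spatial derivatives of all orders. The bounded solution of the linear equation
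\[
\partial_t\theta+u^n\cdot\nabla\theta=\nu_n\Delta\theta,\qquad\theta(0)=f,
\]
is therefore given by an integral operator $\theta(t)=P^n_tf$ with a non-negative kernel \cite[Chapters 1, 2]{Fri}. Since constants are solutions and $\diverg u^n=0$, the kernel has integral one in each variable. By Jensen's inequality, $P_t^n$ increases no $L^q$ norm and no functional in $\mathcal N$. The vorticity $\omega^n=\omega(u^n)$ is given by $\omega^n(t)=P^n_tJ_{\eps_n}\omega_0$, so
\begin{equation}\label{eq:N}
N(\omega^n(t))\le N(\omega_0)\qquad\text{for all }N\in\mathcal N .
\end{equation}

For $v\in Y$ we have $\langle u^n,\Delta v\rangle=-\langle\omega^n,\omega(v)\rangle$. Together with Lemma~\ref{lem:Q}~i), this gives $|F^{\nu_n}(u^n,v)|\le C(M^2+\nu_nM)\|v\|_{H^3}$. Now $u^n(t)-u^n(s)\in H$, the Leray projection is bounded on $H^3$, and $Y$ is dense in $H\cap H^3$. Thus \eqref{eq:weak} implies
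\begin{equation}\label{eq:lip}
\|u^n(t)-u^n(s)\|_{H^{-3}}\le C_0(M^2+\nu_nM)|t-s| .
\end{equation}

\emph{Step 2: Compactness.} In class A), the sequence converges by Theorem~\ref{thm:Yud}. In the other classes, the set of all values $u^n(t)$ is relatively compact in $X$ by Rellich's theorem. Indeed, it is bounded in $L^2_{loc}$ by \eqref{eq:en}, and in class B) it is bounded in $W^{1,p}_{loc}$ by \eqref{eq:CZ} and \eqref{eq:N}. If $|t_j-s_j|\to0$ and the $n_j$ are arbitrary, then $u^{n_j}(t_j)-u^{n_j}(s_j)\to0$ in distributions by \eqref{eq:lip}, and hence in $X$ by relative compactness. So $(u^n)$ is equicontinuous, and the Arzel\`a--Ascoli theorem applies.

\emph{Step 3: The limit.} Let $u^n\to u$ in $\X$ along a subsequence, and put $\omega=\omega(u)$. Then $u(0)=u_0$. By lower semicontinuity, \eqref{eq:en}--\eqref{eq:lip} give $u(t)\in m\Sigma+H$, the bound in (U1), the bound (U3), and
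\[
N(\omega(t))\le N(\omega_0)\qquad\text{for all }N\in\mathcal N,\ t\in[0,T].
\]
In view of \eqref{eq:classes}, this yields $u(t)\in X_0$ and the first part of (U2). In class D), given a ball $B$, choose $k\ge0$ and a set $E$ with $|E|=|B|$ and $\{|\omega_0|>k\}\subset E\subset\{|\omega_0|\ge k\}$. Then
\[
\int_B|\omega(t)|\,dx\le k|B|+(N_k^++N_k^-)(\omega(t))\le k|E|+\int(|\omega_0|-k)^+dx=\int_E|\omega_0|\,dx ,
\]
which completes (U2).

The map $u:[0,T]\to\E$ is bounded, and it is Borel by Lemma~\ref{lem:borel}. Since $N_k^-(\omega_0)\to0$, the bounds \eqref{eq:en} and \eqref{eq:N} allow us to apply Lemma~\ref{lem:Q}~ii). It gives $Q_v(u^n(t))\to Q_v(u(t))$ for every $t$. By dominated convergence in \eqref{eq:weak}, $u$ is a weak solution of \eqref{eq:euler}.

\emph{Step 4: Renormalization.} In classes A) and B) we have $u^n\to u$ in $C([0,T];H_{loc})$. By (U1) and \eqref{eq:CZ}, the field $b=u$ is admissible in Theorem~\ref{thm:DL}. Fix a finite $q\in[1,p]$ and $f\in C_c^\infty$. The functions $\theta^n(t)=P_t^nf$ are bounded in $L^\infty(0,T;L^1\cap L^\infty)$, so a subsequence converges weakly-$*$ in $L^\infty$ to some $\theta$ in this space. As $u^n$ converges strongly, $\theta$ solves $\partial_t\theta+\diverg(u\theta)=0$ with datum $f$, and Theorem~\ref{thm:DL} applies to $\theta$. By linearity of $P^n_t$,
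\[
\|\omega^n(t)-\theta^n(t)\|_q\le\|J_{\eps_n}\omega_0-f\|_q\longrightarrow\|\omega_0-f\|_q .
\]
Hence $\|\omega(t)-\theta(t)\|_q\le\|\omega_0-f\|_q$ for almost every $t$. The same holds for every $t$, because $\omega$ and $\theta$ are continuous in time as distributions.

Letting $f\to\omega_0$ in $L^q$, we see that $\omega$ is a limit in $L^q$, uniformly in time, of renormalized solutions for the velocity $u$. These are continuous in $L^q$ and conserve the $L^q$ norm, so $\omega$ has both properties. It is also renormalized, since $\beta(\theta)\to\beta(\omega)$ boundedly and in measure. In class A), conservation of the $L^\infty$ norm follows by letting $q\to\infty$. This proves (U4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} I) and III)]
Let $\nu_n\searrow0$. By Lemmas~\ref{lem:borel} and \ref{lem:NS}, the set $X_0$ and the maps $S_n=S^{\nu_n}:X_0\to\X$ are Borel. By Proposition~\ref{prop:fixed}, Lemma~\ref{lem:transfer} applies and $\V\subset\U$. Thus a subsequence of $(S^{\nu_n}\mu_0)$ converges weakly to a $\U$-trajectory statistical solution $\rho$ with $\Pi_0\rho=\mu_0$. The projections converge because each $\Pi_t$ is continuous.

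For any $\U$-trajectory statistical solution with initial distribution $\mu_0$, we obtain \eqref{eq:meanE}, \eqref{eq:meanV} and the cases of equality by integrating (U1), (U2) and (U4). The integrands are measurable by Lemma~\ref{lem:borel} and lower semicontinuity.

In class A), the map $S^0$ of Theorem~\ref{thm:Yud} is Borel, being a pointwise limit of continuous maps. Let $\rho$ be any probability measure on $\X$ with $\Pi_0\rho=\mu_0$ that is carried by weak solutions with vorticity in $L^\infty(0,T;L^1\cap L^\infty)$. Then $u=S^0\Pi_0u$ for $\rho$-almost every $u$, so $\rho=S^0\mu_0$. This proves uniqueness. All subsequential limits therefore coincide, and $S^\nu\mu_0\to S^0\mu_0$ as $\nu\to0$.
\end{proof}

\section{Statistical solutions in phase space}\label{sec:phase}

It remains to project in time. The argument is the usual one, as in \cite{FRT,BMR16,WW}. We include positive viscosity, so that the convergence of the projections in III) is a convergence of phase space statistical solutions.

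\begin{thm}\label{thm:phase}
Let $\int\gamma^2\,d\mu_0<\infty$. Suppose either that $\nu=0$ and $\rho$ is a $\U$-trajectory statistical solution with $\Pi_0\rho=\mu_0$, or that $\nu>0$, $X=\E$ and $\rho=S^\nu\mu_0$. Then $\rho_t=\Pi_t\rho$ is a phase space statistical solution with viscosity $\nu$, and $\rho_0=\mu_0$.
\end{thm}

\begin{proof}
Condition i) of Definition~\ref{def:phase} follows from continuity of the paths and dominated convergence. Extend $F^\nu(\cdot,v)$ by zero from $\E$ to $X$. By Lemma~\ref{lem:borel} and continuity of $(t,u)\mapsto u(t)$, the function $(t,u)\mapsto F^\nu(u(t),v)$ is Borel on $[0,T]\times\X$.

We have $|m|\le a^{|m|}/\log a$ and $\gamma\ge1$. So (U1) or \eqref{eq:NSenergy} shows that, for $\rho$-almost every $u$ and all $t$,
\[
\|u(t)\|_\E\le C_\nu\,\gamma(u(0)),\qquad|F^\nu(u(t),v)|\le C_{\nu,v}\,\gamma(u(0))^2 .
\]
The last bound is $\rho$-integrable and independent of $t$. With Fubini's theorem, this gives ii) and iii).

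By \eqref{eq:weak}, each function $t\mapsto\langle u(t),v_j\rangle$ is Lipschitz with derivative $F^\nu(u(t),v_j)$. The chain rule gives
\[
\Phi(u(t))=\Phi(u(t'))+\int_{t'}^tF^\nu\big(u(s),\Phi'(u(s))\big)\,ds .
\]
The derivatives $\partial_j\phi$ are bounded, so the integrand is dominated by $C\gamma(u(0))^2$. Integrating with respect to $\rho$ and applying Fubini's theorem yields iv).
\end{proof}

The estimates in II) are \eqref{eq:meanE} and \eqref{eq:meanV} rewritten with $\rho_t=\Pi_t\rho$. This completes the proof of Theorem~\ref{thm:main}.

\end{document}
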